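\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\oF}{\overline{\mathrm{F}}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\ialg}{\mathcal{A}\mathrm{lg}}
\newcommand{\iCh}{\mathcal{C}\mathrm{h}}
\newcommand{\Moore}{\mathrm{Moore}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\forget}{\mathrm{forget}}
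\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\oSym}{\overline{\mathrm{Sym}}}
\newcommand{\ct}{\mathbin{\square}}

\begin{document}
\title{Moore loops and Poisson additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Safronov and Rozenblyum that $\P_{n+1}$-algebras are the same as homotopy associative algebras in $\P_n$-algebras. The equivalence is written down on the chain level, using only the classical bar complex and polynomial forms on an interval. No operadic Koszul duality is needed.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this note is to give a short and explicit proof of Poisson additivity, the symmetric monoidal equivalence
\[\ialg_{\P_{n+1}}\cong\ialg(\ialg_{\P_n}).\]
A $\P_n$-algebra is a commutative dg algebra with a Poisson bracket of degree $1-n$. Thus the theorem trades a shift of the bracket for an additional homotopy associative multiplication.

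\subsection*{Poisson additivity}

The model for the theorem is the corresponding fact about dg Lie algebras: the loop functor $\Omega\g=0\times_\g 0$ is an equivalence $\ialg_{\Lie}\to\ialg(\ialg_{\Lie})$. The statement below collects Propositions \ref{prop:comm}--\ref{prop:lie} and Theorems \ref{thm:main} and \ref{thm:unital}.

\begin{theorem}
For every integer $n$ there is an equivalence of symmetric monoidal $\infty$-categories
\[\add\colon\ialg_{\P_{n+1}}\longrightarrow\ialg(\ialg_{\P_n})\]
which fits into commutative squares
\[
\xymatrix{
\ialg_{\P_{n+1}} \ar[r]^-{\add} \ar[d] & \ialg(\ialg_{\P_n}) \ar[d] \\
\ialg_{\Comm} & \ialg_{\P_n} \ar[l]
}
\qquad
\xymatrix{
\ialg_{\P_{n+1}} \ar[r]^-{\add} \ar@<.5ex>[d] & \ialg(\ialg_{\P_n}) \ar@<.5ex>[d] \\
\ialg_{\Lie} \ar[r]^-{\Omega} \ar@<.5ex>[u]^{\Sym} & \ialg(\ialg_{\Lie}). \ar@<.5ex>[u]^{\Sym}
}
\]
The unlabeled functors are forgetful, and the second square commutes for either direction of the vertical arrows. This holds both for non-unital and for unital Poisson algebras.
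\end{theorem}

The theorem is due to Safronov \cite{Sa2} and, independently, to Rozenblyum. Safronov builds his functor on the Koszul dual side, by means of braces or of shifted Lie bialgebras. His argument needs Koszul duality for $\P_n$-algebras, its compatibility with tensor products, the Cartier--Milnor--Moore theorem and, for unital algebras, curved Koszul duality. Rozenblyum's argument, which we know only from its description in \cite[Section 3.4]{CPTVV}, rests on the duality between chiral and factorization algebras. For $n\geq 2$ one can also obtain an equivalence from Dunn additivity and the formality of the little disks operads. Explicit models for constant Poisson structures were given by Calaque and Carmona \cite{CC}.

Our proof uses none of these tools, because the functor $\add$ is constructed differently. We do not compare it with the functor of \cite{Sa2}, and we do not discuss the relative version of additivity which is also proved there.

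\subsection*{Moore loops}

By the Eckmann--Hilton argument the multiplication on $\add(A)$ cannot be strict. We therefore follow Moore's treatment of loop spaces and keep track of the length of a loop. For a Lie algebra $\g$, the loops of length $\ell$ form the Lie algebra $R_\ell\otimes\g$, where $R_\ell$ consists of the piecewise polynomial forms on $[0,\ell]$ which vanish at both ends. This is a discrete version of the model by compactly supported forms familiar from factorization algebras \cite{CG,Kn}.

Now let $A$ be a $\P_{n+1}$-algebra. Its bar complex $C=\B A$ is a coalgebra in $\P_n$-algebras, and $H=\B(k[t,\d t]\otimes A)$ is a $C$-bicomodule via evaluation at $t=0$ and $t=1$. We take the cotensor product
\[\F_\ell(A)=k\ct_C\underbrace{H\ct_C\dots\ct_C H}_{\ell}\ct_C k.\]
It is a $\P_n$-subalgebra of $H^{\otimes\ell}$, and the required multiplication is the inclusion
\[\F_\ell(A)\otimes\F_m(A)\subset\F_{\ell+m}(A).\]

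The proof then consists of two applications of the fundamental theorem of calculus. The first shows that the words of length at least two contribute nothing to the cohomology of $\F_\ell(A)$, which identifies the underlying Lie algebra. The second shows that the iterated integral $\F_1(A)\to k\oplus A$ is a chain map, which identifies the underlying commutative algebra. The Barr--Beck theorem finishes the argument. For unital $A$ one inverts the cocycles that represent the unit.

Several ingredients are borrowed. The bracket on the bar complex is due to Fresse \cite[Section 3]{Fr}. The proof of Proposition \ref{prop:bar} follows Safronov \cite[Section 1.4]{Sa1}, who also used cotensor products over $\B A$ to study coisotropic intersections. Iterated integrals are due to Chen \cite{Ch}. The idea of applying the Barr--Beck theorem over Lie algebras is taken from \cite{Sa2}. What we add is the construction $\F_\bullet$ and its analysis.

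\subsection*{Notations}

\begin{itemize}
\item The ground field $k$ has characteristic zero. Complexes are unbounded and cohomologically graded, and $\iCh$ is their $\infty$-category. The Koszul sign rule is in force.
\item For a dg operad $\cO$ we write $\alg_\cO$ for the category of $\cO$-algebras and $\ialg_\cO$ for its localization at the quasi-isomorphisms.
\item $\ialg(\cC)$ is the $\infty$-category of unital associative algebras in a symmetric monoidal $\infty$-category $\cC$.
\item The operads $\P_n$ and $\Comm$ are non-unital, and $\P_n^{\un}$ and $\Comm^{\un}$ are their unital versions. A non-unital algebra $A$ is identified with the augmented algebra $A_+=k\oplus A$.
\end{itemize}

\section{Homotopy algebras}

\subsection{Localizations}

Let $\cC$ be a symmetric monoidal category with a class of weak equivalences $W$ stable under tensoring with any object. Then the localization $\cC\to\cC[W^{-1}]$ is a symmetric monoidal functor of $\infty$-categories \cite[Proposition 4.1.7.4]{HA}. We need its universal property for lax functors, which is due to Hinich.

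\begin{prop}\label{prop:loc}
Let $q\colon\cC\to\cC'$ be a (symmetric) monoidal functor whose underlying functor is a localization at $W$. For any (symmetric) monoidal $\infty$-category $\cD$, composition with $q$ identifies the $\infty$-category of lax (symmetric) monoidal functors $\cC'\to\cD$ with that of the lax (symmetric) monoidal functors $\cC\to\cD$ which invert $W$.
\end{prop}
\begin{proof}
The map of coCartesian fibrations $q^\otimes\colon\cC^\otimes\to(\cC')^\otimes$ is on each fiber a finite power of $q$, hence a localization. A fiberwise localization of coCartesian fibrations is a localization of the total categories \cite[Proposition 2.1.4]{Hi2}. Finally, up to equivalence the inert morphisms of $(\cC')^\otimes$ are the images of those of $\cC^\otimes$.
\end{proof}

We also use the Barr--Beck theorem in the form of \cite[Corollary 4.7.3.16]{HA}.

\begin{prop}\label{prop:bb}
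Consider functors $U\colon\cC_1\to\cC_2$ and $G_i\colon\cC_i\to\cD$ with an equivalence $G_1\cong G_2U$. Suppose that each $\cC_i$ has geometric realizations, and that each $G_i$ preserves them, is conservative and has a left adjoint $L_i$. If the induced transformation $L_2\to UL_1$ is an equivalence, then so is $U$.
\end{prop}

\subsection{Moore algebras}

Let $\cJ$ be the category of the ordered sets $\ell=\{1<\dots<\ell\}$, $\ell\geq0$, and order-preserving injections. Under concatenation it is the free monoidal category on an object with a morphism from the unit.

\begin{defn}
A \textbf{\emph{Moore algebra}} in a symmetric monoidal $\infty$-category $\cC$ is a lax monoidal functor $X_\bullet\colon\cJ\to\cC$ which sends all morphisms between nonempty sets to equivalences.
\end{defn}

Moore algebras form an $\infty$-category $\Moore(\cC)$. They are algebras over the colored operad underlying $\cJ$, so $\Moore(\cC)$ is symmetric monoidal under the pointwise tensor product \cite[Example 3.2.4.4]{HA}.

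\begin{lm}\label{lm:moore}
There is a symmetric monoidal functor
\[\Moore(\cC)\longrightarrow\ialg(\cC),\qquad X_\bullet\mapsto\langle X_\bullet\rangle,\]
such that the underlying object of $\langle X_\bullet\rangle$ is $X_1$. It is natural with respect to lax symmetric monoidal functors $\cC\to\cD$.
\end{lm}
\begin{proof}
The full subcategory $\cJ_{>0}$ of nonempty sets is weakly contractible, because of the natural inclusions $\ell\to\ell+1\leftarrow1$. The category $\cJ$ is obtained from it by adjoining an initial object. So a functor $X_\bullet\colon\cJ\to\cC$ which inverts the morphisms of $\cJ_{>0}$ amounts to an object $X_0$ and a constant functor $\cJ_{>0}\to\cC_{X_0/}$. In other words,
\[q\colon\cJ\longrightarrow\{0<1\},\qquad q(\ell)=\min(\ell,1),\]
is the localization at these morphisms.

The functor $q$ is monoidal for the operation $\max$ on $\{0<1\}$. By Proposition \ref{prop:loc}, Moore algebras are therefore the same as lax monoidal functors $\{0<1\}\to\cC$. The object $1$ is an associative algebra in $\{0<1\}$, and we let $\langle X_\bullet\rangle$ be its image. The construction only involves restriction along morphisms of colored operads, so it respects pointwise tensor products and is natural in $\cC$.
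\end{proof}

\subsection{Poisson and Lie algebras}

We regard the bracket of a $\P_n$-algebra as a closed binary operation $\beta$ of degree $1-n$ which is $(-1)^n$-symmetric and satisfies the Leibniz and Jacobi identities. The tensor product of two unital $\P_n$-algebras has the product $\mu\otimes\mu$ and the bracket $\beta\otimes\mu+\mu\otimes\beta$. The tensor product $\boxtimes$ of non-unital algebras is defined by $(A\boxtimes A')_+=A_+\otimes A'_+$, and Lie algebras carry the Cartesian monoidal structure. All these products preserve quasi-isomorphisms.

For $\cO=\Lie$, $\P_n$ or $\P_n^{\un}$ the $\infty$-category $\ialg_\cO$ has all limits and colimits. The forgetful functor to $\iCh$ is conservative and preserves limits and geometric realizations (see \cite{Hi1} and \cite[Section 7]{PS}). Hence the tensor product of $\ialg_\cO$ preserves geometric realizations in each variable. It follows that $\ialg(\ialg_\cO)$ has geometric realizations, and that they are preserved by the conservative functor $\ialg(\ialg_\cO)\to\iCh$ \cite[Lemma 3.2.2.6 and Proposition 3.2.3.1]{HA}.

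The functor $\forget\colon\alg_{\P_n}\to\alg_{\Lie}$, $A\mapsto A[n-1]$, is lax symmetric monoidal via $(a,a')\mapsto a\otimes1+1\otimes a'$. Its left adjoint is the reduced symmetric algebra $\g\mapsto\oSym(\g[1-n])$, which is symmetric monoidal. Both functors preserve quasi-isomorphisms. By Proposition \ref{prop:loc} this monoidal adjunction descends to the localizations, and so it induces an adjunction
\[\oSym\colon\ialg(\ialg_{\Lie})\rightleftarrows\ialg(\ialg_{\P_n})\colon\forget\]
which is computed on underlying objects. The same holds for $\P_n^{\un}$, with $\Sym$ in place of $\oSym$.

\section{Moore loops}

In this section $A$ is a non-unital $\P_{n+1}$-algebra. All constructions are strict and natural in $A$.

\subsection{Bar construction}

Put $V=A[1]$, with $\d(sa)=-s\,\d a$. The product of $A$ gives the operation $m(sa,sa')=(-1)^{|a|}s(aa')$ of degree $1$ on $V$. The Lie bracket of $A[n]=V[n-1]$ gives an operation $b\colon V\otimes V\to V$ of degree $1-n$. With $b_v=b(v,-)$, the Leibniz rule in $A$ reads
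\begin{equation}\label{eq:leibniz}
m\circ(b_v\otimes\id+\id\otimes b_v)=(-1)^{|b_v|}\,b_v\circ m.
\end{equation}

The bar complex $\B A=\bigoplus_{r\geq0}V^{\otimes r}$ is a commutative dg bialgebra. Its product $\mu$ is the shuffle product, its coproduct $\Delta$ is deconcatenation, and its differential is the coderivation extending $\d$ and $m$. We write $\epsilon$ and $\pi$ for the projections to $k$ and $V$, and we use $\mu$ for iterated products as well.

Call a linear map $\phi\colon(\B A)^{\otimes j}\to\B A$ a coderivation if $\Delta\phi=(\phi\otimes\mu+\mu\otimes\phi)\Delta$. Since $\B A$ is a cofree conilpotent graded coalgebra, a coderivation is determined by $\pi\phi$, which may be chosen freely. Let $\beta$ be the coderivation with $\pi\beta=b(\pi\otimes\pi)$. On words it is given by
\begin{equation}\label{eq:bracket}
\beta(x,y)=\sum\pm\big[\,\mu(x',y')\,\big|\,b(v,w)\,\big|\,\mu(x'',y'')\,\big],
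\end{equation}
where the sum is over all ways to write $x=[x'|v|x'']$ and $y=[y'|w|y'']$ with $v,w\in V$.

\begin{prop}[Fresse, Safronov]\label{prop:bar}
The bracket $\beta$ makes $\B A$ a unital $\P_n$-algebra, and $\Delta$ and $\epsilon$ are morphisms of $\P_n$-algebras.
\end{prop}
\begin{proof}
By construction $\Delta$ preserves brackets and $\epsilon\beta=0$. We check in turn the symmetry, the Leibniz rule, the Jacobi identity and $[\d,\beta]=0$. Each asserts the vanishing of an operation $\phi$ built from $\d$, $\mu$ and $\beta$. On $\B A\otimes\B A$ the same operation equals $\phi\otimes\mu+\mu\otimes\phi$. This is immediate for the axioms which are linear in $\beta$. For the Jacobi identity the mixed terms cancel by the two preceding axioms, just as for a tensor product of Poisson algebras. Since $\Delta$ commutes with $\d$, $\mu$ and $\beta$, the operation $\phi$ is a coderivation. So it suffices to show that $\pi\phi=0$.

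For the symmetry and the Jacobi identity this is the corresponding property of $b$. For the Leibniz rule it follows from $\pi\mu=\pi\otimes\epsilon+\epsilon\otimes\pi$. Finally, $\pi[\d,\beta]$ can only be nonzero on pairs of words of lengths $(1,1)$, $(1,2)$ or $(2,1)$. In the first case it vanishes because $b$ is closed, in the second by \eqref{eq:leibniz}, and in the third by symmetry.
\end{proof}

\subsection{Cotensor products}\label{sect:cotensor}

Let $\Lambda=k[t,\d t]$ be the algebra of polynomial forms on $[0,1]$, with the evaluations $e_0,e_1\colon\Lambda\to k$ at the endpoints. Extension of scalars makes $\Lambda\otimes A$ a $\P_{n+1}$-algebra. Put
\[C=\B A,\qquad H=\B(\Lambda\otimes A).\]

By Proposition \ref{prop:bar}, $C$ is a coalgebra in $\alg_{\P_n^{\un}}$. Consider $C$-bicomodules in this category, and denote their left and right coactions by $\lambda$ and $\rho$. The cotensor product $M\ct N$ is the equalizer of
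\[\rho\otimes\id,\ \id\otimes\lambda\colon M\otimes N\rightrightarrows M\otimes C\otimes N.\]
Equalizers are computed in vector spaces and commute with $\otimes$, so $\ct$ is a monoidal structure with unit $C$. The functor
\[M\mapsto k\ct M\ct k=\{x\in M\mid\lambda x=1\otimes x,\ \rho x=x\otimes1\}\]
to $\alg_{\P_n^{\un}}$ is lax monoidal, via the inclusions
\[(k\ct M\ct k)\otimes(k\ct N\ct k)\subset k\ct M\ct N\ct k\]
of subalgebras of $M\otimes N$.

The coactions $\lambda=(\B e_0\otimes\id)\Delta$ and $\rho=(\id\otimes\B e_1)\Delta$ make $H$ a bicomodule, and the inclusion $k\subset\Lambda$ induces a morphism of bicomodules $C\to H$. Thus $\ell\mapsto H^{\ct\ell}$ is a monoidal functor on $\cJ$.

\begin{defn}
The \textbf{\emph{Moore loops}} of $A$ are the lax monoidal functor
\[\F_\bullet(A)\colon\cJ\longrightarrow\alg_{\P_n^{\un}},\qquad\F_\ell(A)=k\ct H^{\ct\ell}\ct k\subset H^{\otimes\ell}.\]
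\end{defn}

The coactions preserve the total length of words, so $\F_\ell(A)$ is graded by length as a vector space. The projection to length zero is an augmentation. Its kernel $\oF_\bullet(A)$ is a lax monoidal functor $\cJ\to\alg_{\P_n}$.

The part of length one is $(R_\ell\otimes A)[1]$, where
\[R_\ell=\{(\omega_1,\dots,\omega_\ell)\in\Lambda^{\times\ell}\mid e_0\omega_1=0,\ e_1\omega_i=e_0\omega_{i+1},\ e_1\omega_\ell=0\}.\]
This is the algebra of polynomial forms vanishing at the base point on the simplicial circle $S_\ell$ with $\ell$ consecutive edges. In length one, an injection $\ell\to\ell'$ acts by inserting constant functions. That is, it acts by pullback along the map $S_{\ell'}\to S_\ell$ which collapses the edges outside the image. The multiplication restricts to the concatenation $R_\ell\times R_m\to R_{\ell+m}$, which is the pullback along the pinch map $S_{\ell+m}\to S_\ell\vee S_m$.

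Different tensor factors of $H^{\otimes\ell}$ Poisson commute, and $\beta$ restricts to $b$ on words of length one. So the inclusion of the part of length one is a morphism
\begin{equation}\label{eq:iota}
\iota\colon R_\bullet\otimes\forget(A)\longrightarrow\forget(\oF_\bullet(A))
\end{equation}
of lax monoidal functors $\cJ\to\alg_{\Lie}$. Note also that for $\ell\geq1$ the total integral $\int\colon R_\ell[1]\to k$ is a quasi-isomorphism, compatible with the morphisms of $\cJ$.

\begin{prop}\label{prop:iota}
The morphism $\iota$ is a quasi-isomorphism for every $\ell$.
\end{prop}
\begin{proof}
For $\ell=0$ both sides vanish, so let $\ell\geq1$. The increasing filtration of $\oF_\ell(A)$ by length is exhaustive, and its first step is the image of $\iota$. It is thus enough to show that the graded piece of length $r\geq2$ is acyclic. On this piece only the differentials of $\Lambda$ and $V$ remain.

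The part of length $r$ in $H^{\otimes\ell}$ is a sum of copies of $\Lambda^{\otimes r}\otimes V^{\otimes r}$. They are indexed by the sequences $j=(j_1\leq\dots\leq j_r)$ in $\{1,\dots,\ell\}$, where $j_p$ is the tensor factor containing the $p$-th letter. So an element is a family $\omega=(\omega_j)$ of $V^{\otimes r}$-valued polynomial forms in $t_1,\dots,t_r$.

By coassociativity, the component of a coaction in $V^{\otimes p}\subset C$ is the $p$-th iterate of its component in $V$. Hence it suffices to impose the equations of the cotensor product on the components in $V$. They say:
\begin{enumerate}
\item $\omega_j|_{t_p=1}=\omega_{j^+}|_{t_p=0}$ whenever the index $j^+$ is obtained from the index $j$ by adding $1$ to $j_p$;
\item $\omega_j|_{t_1=0}=0$ if $j_1=1$;
\item $\omega_j|_{t_r=1}=0$ if $j_r=\ell$.
\end{enumerate}
In the coordinates $x_p=j_p-1+t_p$, such an $\omega$ is a piecewise polynomial form on the simplex $0\leq x_1\leq\dots\leq x_r\leq\ell$ which vanishes on $x_1=0$ and on $x_r=\ell$. We contract this complex by integrating along $x_1$.

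Write indices as $(i,j')$ with $j'=(j_2,\dots,j_r)$ and set
\[(h\omega)_{(i,j')}=\sum_{q<i}\int_0^1\omega_{(q,j')}+\int_0^{t_1}\omega_{(i,j')}.\]
Here the integrals are taken in the first variable, and they kill forms not containing $\d t_1$. The family $h\omega$ satisfies (2), and also (1) for $p=1$, by construction. Integration in $t_1$ commutes with restriction in the other variables, so $h\omega$ satisfies (1) for $p\geq2$. For the same reason it satisfies (3), since $r\geq2$. By the fundamental theorem of calculus,
\begin{align*}
(\d h\omega+h\d\omega)_{(i,j')}&=\sum_{q<i}\big(\omega_{(q,j')}|_{t_1=1}-\omega_{(q,j')}|_{t_1=0}\big)\\
&\qquad+\omega_{(i,j')}-\omega_{(i,j')}|_{t_1=0}.
\end{align*}
By (1) and (2) this telescopes to $\omega_{(i,j')}$.
\end{proof}

\subsection{Iterated integrals}

Consider a word $w=[s(\omega_1\otimes a_1)|\dots|s(\omega_r\otimes a_r)]$ in $H$ in which each $\omega_p$ is either a function or a $1$-form $f_p(t)\d t$. If all the $\omega_p$ are $1$-forms, put
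\[I(w)=\Big(\int_{0\leq t_1\leq\dots\leq t_r\leq1}f_1(t_1)\cdots f_r(t_r)\,\d t_1\cdots\d t_r\Big)\,a_1\cdots a_r,\]
and otherwise put $I(w)=0$. The empty word is sent to $1$. This defines a linear map $I\colon H\to A_+$ of degree zero.

\begin{prop}\label{prop:I}
The restriction $I\colon\F_1(A)\to A_+$ is a quasi-isomorphism of augmented commutative dg algebras, and $I\iota=\int\otimes\,\id$ on $R_1[1]\otimes A$.
\end{prop}
\begin{proof}
The formula for $I\iota$ is the case $r=1$ of the definition. The map $I$ is multiplicative because a product of two simplices is the union of simplices indexed by shuffles. The Koszul signs agree since the letter $s(f\d t\otimes a)$ has the same degree as $a$.

Let $\tau\colon C\to A$ be the map of degree $1$ which sends $[sa]$ to $a$ and kills words of other lengths. We claim that on $H$
\begin{equation}\label{eq:stokes}
I\d-\d I=(\tau\cdot I)\lambda-(I\cdot\tau)\rho,
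\end{equation}
where the dot denotes the tensor product followed by the multiplication of $A_+$. If no $\omega_p$ is a function, both sides vanish on $w$, because $1$-forms in $\Lambda$ are closed, have zero products and are killed by $e_0$ and $e_1$. If at least two of the $\omega_p$ are functions, every term vanishes.

Suppose that $\omega_i=f$ is the only function, so that $I(w)=0$. Put $t_0=0$ and $t_{r+1}=1$. At most three terms of $\d w$ survive under $I$. Each gives $(-1)^{|a_1|+\dots+|a_{i-1}|}a_1\cdots a_r$ times the integral of $g\prod_{p\neq i}f_p(t_p)$ over the ordered variables $t_p$ with $p\neq i$, where
\begin{itemize}
\item $g=f(t_{i-1})-f(t_{i+1})$ for the term which differentiates $f$;
\item $g=-f(t_{i-1})$ for the product of letters $i-1$ and $i$, present if $i>1$;
\item $g=f(t_{i+1})$ for the product of letters $i$ and $i+1$, present if $i<r$.
\end{itemize}
Everything cancels except $f(0)$ when $i=1$ and $-f(1)$ when $i=r$. These give the two terms on the right of \eqref{eq:stokes}.

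On $\F_1(A)$ the right-hand side of \eqref{eq:stokes} is zero, as $\tau(1)=0$. So $I$ is a chain map there. It is a quasi-isomorphism because $\iota$ and $\int$ are.
\end{proof}

\section{Additivity}

\subsection{Lie algebras}

The monoidal structure of $\ialg_{\Lie}$ is Cartesian. Hence its associative algebras are the Segal monoids, i.e. the simplicial objects $M_\bullet$ whose Segal maps $M_p\to M_1^{\times p}$ are equivalences for all $p\geq0$ \cite[Proposition 4.1.2.10]{HA}. The loop functor $\Omega$ sends $\g$ to the \v{C}ech nerve of $0\to\g$, and its left adjoint is geometric realization. The next statement is well known \cite{To,GH}.

\begin{prop}\label{prop:loops}
The functor $\Omega\colon\ialg_{\Lie}\to\ialg(\ialg_{\Lie})$ is an equivalence.
\end{prop}
\begin{proof}
On underlying complexes $\Omega$ is the shift $[-1]$, so it is conservative. It remains to show that the unit $M_1\to\Omega|M_\bullet|$ is an equivalence, and this may be checked in $\iCh$. The simplicial vector space $\mathrm{H}^i(M_\bullet)$ is the nerve of the additive group $\mathrm{H}^i(M_1)$, so its normalization is concentrated in simplicial degree $1$. Therefore the skeletal filtration of $|M_\bullet|$ has a single nonzero layer, and $M_1[1]\to|M_\bullet|$ is an equivalence.
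\end{proof}

For a dg Lie algebra $\g$ the functor $R_\bullet\otimes\g$ defines a Moore algebra in $\ialg_{\Lie}$.

\begin{prop}\label{prop:mooreloops}
There is a natural equivalence $\langle R_\bullet\otimes\g\rangle\cong\Omega\g$ in $\ialg(\ialg_{\Lie})$.
\end{prop}
\begin{proof}
Let $\g^X\in\ialg_{\Lie}$ be the power of $\g$ by a pointed space $X$. The functor $X\mapsto\g^X$ takes colimits to limits and $S^0$ to $\g$. Thus $\Omega\g=\g^{S^1}$, where $S^1$ has its usual structure of a comonoid for the wedge sum, given by the \v{C}ech conerve of $S^0\to\ast$.

For a pointed simplicial set $X$, the power $\g^X$ is computed, functorially in $X$ and $\g$, by the $\g$-valued polynomial forms on $X$ which vanish at the base point. Indeed, the $\g$-valued forms on $\Delta^\bullet$ are a Reedy fibrant simplicial resolution of $\g$ \cite[Section 4.8]{Hi1}. By the description of $R_\bullet$ in Section \ref{sect:cotensor} and the naturality in Lemma \ref{lm:moore}, we get
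\[\langle R_\bullet\otimes\g\rangle\cong\g^{\langle S_\bullet\rangle},\]
where $S_\bullet$ is viewed as a Moore algebra in the opposite of the $\infty$-category of pointed spaces. The comonoid $\langle S_\bullet\rangle$ is the circle with the usual comultiplication $S_1\xleftarrow{\sim}S_2\to S_1\vee S_1$. Spaces of pointed maps between wedges of circles are homotopy discrete, so the comultiplication determines the comonoid structure.
\end{proof}

\subsection{Poisson algebras}\label{sect:poisson}

By Proposition \ref{prop:iota}, $\oF_\bullet(A)$ defines a Moore algebra in $\ialg_{\P_n}$, and each functor $\oF_\ell$ preserves quasi-isomorphisms. So we obtain the additivity functor
\[\add\colon\ialg_{\P_{n+1}}\longrightarrow\ialg(\ialg_{\P_n}),\qquad\add(A)=\langle\oF_\bullet(A)\rangle.\]

\begin{prop}\label{prop:comm}
The commutative algebras underlying $\add(A)$ and $A$ are naturally equivalent.
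\end{prop}
\begin{proof}
The underlying object of $\add(A)$ is $\oF_1(A)$, so this is Proposition \ref{prop:I}.
\end{proof}

\begin{prop}\label{prop:monoidal}
The functor $\add$ is symmetric monoidal.
\end{prop}
\begin{proof}
We have $\F_\ell(0)=k$. The subalgebras $A$ and $A'$ of $A\boxtimes A'$ Poisson commute. By \eqref{eq:bracket}, so do the images of $\F_\ell(A)$ and $\F_\ell(A')$ in $\F_\ell(A\boxtimes A')$. Multiplying them gives a morphism of $\P_n$-algebras
\[\gamma\colon\F_\ell(A)\otimes\F_\ell(A')\longrightarrow\F_\ell(A\boxtimes A').\]
The maps $\gamma$ are associative, symmetric and unital, and they commute with the structure maps of $\F_\bullet$. Indeed, each of these assertions compares two morphisms of commutative algebras out of a tensor product. It can be checked on each factor separately, where it follows from the naturality of $\F_\bullet(A)$ in $A$.

Hence $A\mapsto\oF_\bullet(A)$ is lax symmetric monoidal. By Lemma \ref{lm:moore} and Proposition \ref{prop:loc}, so is $\add$. For $\ell=1$ we have $I\gamma=I\otimes I$, again by naturality. Thus $\gamma$ is a quasi-isomorphism for $\ell=1$, and the lax structure on $\add$ is strong.
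\end{proof}

\begin{prop}\label{prop:lie}
There is a natural equivalence $\Omega\circ\forget\cong\forget\circ\add$, and the induced transformation $\oSym\circ\Omega\to\add\circ\oSym$ is an equivalence as well.
\end{prop}
\begin{proof}
The first equivalence is $\langle\iota\rangle$, by Propositions \ref{prop:iota} and \ref{prop:mooreloops}.

The second assertion may be checked on underlying $\P_n$-algebras. Let $A=\oSym(\g[-n])$. The morphism in question is then
\[\oSym(R_1\otimes\g[1-n])\longrightarrow\oF_1(A),\]
given on generators by the restriction of $\iota$ along $\g[-n]\subset A$. Compose it with the quasi-isomorphism $I\colon\oF_1(A)\to A$. Since $I$ is multiplicative, the composite is $\oSym$ applied to the quasi-isomorphism
\[\textstyle\int\otimes\,\id\colon R_1[1]\otimes\g[-n]\longrightarrow\g[-n].\]
So the composite is a quasi-isomorphism, and the assertion follows.
\end{proof}

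\begin{thm}\label{thm:main}
The functor $\add\colon\ialg_{\P_{n+1}}\to\ialg(\ialg_{\P_n})$ is a symmetric monoidal equivalence.
\end{thm}
\begin{proof}
It is symmetric monoidal by Proposition \ref{prop:monoidal}. We apply Proposition \ref{prop:bb} with $\cD=\ialg(\ialg_{\Lie})$, $G_1=\Omega\circ\forget$ and $G_2=\forget$. Recall that $\Omega$ is an equivalence by Proposition \ref{prop:loops}. Both forgetful functors are conservative and preserve geometric realizations, since equivalences and geometric realizations are detected in $\iCh$. The left adjoints are $L_1=\oSym\circ\Omega^{-1}$ and $L_2=\oSym$. Proposition \ref{prop:lie} says precisely that $G_1\cong G_2\circ\add$ and that $L_2\to\add\circ L_1$ is an equivalence.
\end{proof}

\subsection{Unital Poisson algebras}

Let $A$ be a unital $\P_{n+1}$-algebra. Applying $\F_\bullet$ to the underlying non-unital algebra produces a model of $A_+\cong k\times A$. We remove the extra factor by a localization. Let
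\[Z_\ell=\Big\{s(\omega\otimes1_A)\ \Big|\ \omega\in R_\ell\text{ is a $1$-form with }\textstyle\int\omega=1\Big\}\subset\F_\ell(A).\]
These elements are cocycles of degree zero, and they are Poisson central by \eqref{eq:bracket}. Hence
\[\F^{\un}_\ell(A)=\F_\ell(A)[Z_\ell^{-1}]\]
is a unital $\P_n$-algebra. The sets $Z_\ell$ are preserved by unital morphisms of $\P_{n+1}$-algebras and by the morphisms of $\cJ$. Moreover, the multiplication sends $Z_\ell\otimes1$ and $1\otimes Z_m$ to $Z_{\ell+m}$. So $\F^{\un}_\bullet(A)$ is a lax monoidal functor $\cJ\to\alg_{\P_n^{\un}}$, natural in $A$.

\begin{thm}\label{thm:unital}
The formula $\add(A)=\langle\F^{\un}_\bullet(A)\rangle$ defines a symmetric monoidal equivalence
\[\add\colon\ialg_{\P_{n+1}^{\un}}\longrightarrow\ialg(\ialg_{\P_n^{\un}}).\]
It satisfies Proposition \ref{prop:comm} for unital commutative algebras, and Proposition \ref{prop:lie} with $\Sym$ in place of $\oSym$.
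\end{thm}
\begin{proof}
For $\ell\geq1$ all elements of $Z_\ell$ have the same cohomology class $z_\ell$. Localization is exact, so
\[\mathrm{H}^\bullet(\F_\ell^{\un}(A))=\mathrm{H}^\bullet(\F_\ell(A))[z_\ell^{-1}].\]
A morphism $\ell\to\ell'$ induces an isomorphism $\mathrm{H}^\bullet(\F_\ell(A))\to\mathrm{H}^\bullet(\F_{\ell'}(A))$ which takes $z_\ell$ to $z_{\ell'}$. Hence $\F^{\un}_\bullet(A)$ is a Moore algebra.

The quasi-isomorphism $I\colon\F_1(A)\to A_+\cong k\times A$ sends $Z_1$ to the idempotent $(0,1)$. It therefore induces a natural quasi-isomorphism $I\colon\F_1^{\un}(A)\to A$ of unital commutative algebras. In particular, $\add$ inverts quasi-isomorphisms.

Composing \eqref{eq:iota} with the localization gives a morphism of Moore algebras
\[\iota\colon R_\bullet\otimes\forget(A)\longrightarrow\forget(\F_\bullet^{\un}(A)).\]
For $\ell=1$ we still have $I\iota=\int\otimes\,\id$, so $\langle\iota\rangle$ is an equivalence.

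Finally, the unital morphisms $A\to A\otimes A'\leftarrow A'$ have Poisson commuting images, so they define the maps $\gamma$ as before. The unit constraint is the unit $k\to\F^{\un}_\ell(k)$. For $\ell=1$ it is a section of $I$, hence a quasi-isomorphism. The proofs in Section \ref{sect:poisson} use only these properties of $I$, $\iota$ and $\gamma$, and so they apply with $\F^{\un}$, $\otimes$ and $\Sym$ in place of $\oF$, $\boxtimes$ and $\oSym$.
\end{proof}

\end{document}
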